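\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Disc}{Disc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\title[Trace forms of cyclic fields]{Integral trace forms of cyclic fields,\\ by permuting roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang recently proved that two cyclic number fields have isometric integral
trace forms if and only if they have the same degree, signature and
discriminant. That proof uses Leopoldt's theorem on the Galois module structure
of rings of integers, together with Gauss sums. We give a short proof that uses
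neither. An explicit permutation of the $N$-th roots of unity extends to an
isometry of $\Z[\zeta_N]$, and this isometry carries one ring of integers onto
the other.
\end{abstract}

\maketitle

\section{Introduction}

For a number field $K$, let $T_K$ be the ring of integers $\cO_K$ with the
bilinear form $(x,y)\mapsto\Tr_{K/\Q}(xy)$. We give a new proof of the following
theorem, which has no hypothesis on ramification.

\begin{theorem}[Zhang {\cite[Theorem 1.1]{Zhang}}]\label{thm:main}
Let $K$ and $L$ be cyclic number fields. Then $T_K\cong T_L$ if and only if $K$
and $L$ have the same degree, signature and discriminant.
\end{theorem}

\subsection*{Previous results}
Conner and Perlis \cite[Chapter IV]{CP} proved the case of odd prime degree.
Bola\~nos and Mantilla-Soler \cite{BM} proved the tame case by computing Gram
matrices in normal integral bases. Ray \cite{Ray} uses normal integral bases and
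Gauss sums for the related problem of shapes of tame abelian fields. The wild
case was conjectured by Bola\~nos (see \cite[\S1]{Zhang}).

The only earlier proof of the full theorem that I know is Zhang's. It first
recovers the local character groups from the invariants, by separate
calculations at odd primes and at $2$ \cite[\S\S3--4]{Zhang}. It then invokes the
theorem of Leopoldt, in Lettl's form \cite{Leopoldt,Lettl}: the module $\cO_K$ is
free over an explicit order in the group algebra, generated by a sum of Gaussian
periods. Finally it computes the trace form in terms of this generator, using
resolvents, imprimitive Gauss sums and Fourier inversion \cite[\S\S5--7]{Zhang}.

\subsection*{What is new}
The main new ingredient is Lemma~\ref{lem:perm}, which constructs the isometry
in a cyclotomic field containing both $K$ and $L$. It replaces Leopoldt's theorem
and all the Gauss sum calculations. We never need generators of $\cO_K$ or a
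formula for its trace form, and wild ramification needs no special treatment.

We follow Zhang in reading local data from the conductor--discriminant formula,
but one inequality now handles all primes, including $2$
(Lemma~\ref{lem:disc}). The proof of Theorem~\ref{thm:main} is contained in
Sections~\ref{sec:perm} and~\ref{sec:proof}. Section~\ref{sec:abelian} is a
supplement: it derives Zhang's comparison theorem for abelian fields from the
same lemmas, and adds a converse.

\subsection*{Notation and facts used}
Let $\zeta\in\C$ be a primitive $N$-th root of unity, and let
$N=\prod_p p^{a_p}$, where $p$ always denotes a prime divisor of $N$. Write
\[
\Gamma=(\Z/N)^\times=\prod_p\Gamma_p,\qquad \Gamma_p=(\Z/p^{a_p})^\times .
\]
Besides Galois theory and the structure of the groups $\Gamma_p$, we use only
the following textbook facts \cite[Theorems 2.5, 2.6, 14.1 and 3.11]{Wash}.
\begin{itemize}
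\item The field $\Q(\zeta)$ has Galois group $\Gamma$, acting by
$\sigma_g(\zeta)=\zeta^g$, and ring of integers $\Z[\zeta]$.
\item (Kronecker--Weber.) Every abelian number field lies in $\Q(\zeta)$ for
some $N$.
\item (Conductor--discriminant formula.) If $K$ is the fixed field of
$H\le\Gamma$, then $|\Disc K|$ is the product of the conductors of the
characters of $\Gamma$ that are trivial on $H$.
\end{itemize}

\section{Permuting roots of unity}\label{sec:perm}

For each $p$, choose a positive integer $u_p$ prime to $p(p-1)$. Raising each
factor $\Gamma_p$ to the power $u_p$ defines an automorphism $\alpha$ of
$\Gamma$. We call such an automorphism a \emph{twist}. Every $u_p$ is odd, so
$\alpha(-1)=-1$.

\begin{lemma}\label{lem:perm}
Let $\alpha$ be a twist. There is an isometry $S$ of $T_{\Q(\zeta)}$ that
permutes the powers of $\zeta$ and satisfies
$S\sigma_g=\sigma_{\alpha(g)}S$ for all $g\in\Gamma$. If $K$ and $L$ are the
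fixed fields of subgroups $H$ and $\alpha(H)$, then $S$ restricts to an isometry
$T_K\cong T_L$.
\end{lemma}

\begin{proof}
\emph{The permutation.} Fix $p$ and put $u=u_p$. Define $P\colon\Z\to\Z$ by
\[
P(0)=0,\qquad P(p^kw)=p^kw^{u}\quad(p\nmid w).
\]
We claim that, for every $j\ge0$,
\[
x\equiv y \pmod{p^j}\iff P(x)\equiv P(y)\pmod{p^j}.
\]
The map $P$ preserves $p$-adic valuations. So both sides hold if $p^j$ divides
both $x$ and $y$. Otherwise, either side forces $x=p^kw$ and $y=p^kw'$ with the
same $k<j$ and with $p\nmid ww'$. The two sides then say that $w\equiv w'$ and
that $w^u\equiv (w')^u$ modulo $p^{j-k}$. These are equivalent because $u$ is
prime to the order of $(\Z/p^{j-k})^\times$. This proves the claim.

Thus $P$ induces a permutation of $\Z/p^{a_p}$. Taking the product over $p$
gives a permutation $\pi$ of $\Z/N$ such that
\begin{align}
x\equiv y\pmod d&\iff\pi(x)\equiv\pi(y)\pmod d &&(d\mid N),\label{eq:cong}\\
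\pi(gx)&=\alpha(g)\pi(x) &&(g\in\Gamma).\label{eq:equi}
\end{align}

\emph{The isometry.} By \eqref{eq:equi}, $\pi(-y)=-\pi(y)$. So by
\eqref{eq:cong}, a divisor of $N$ divides $x+y$ if and only if it divides
$\pi(x)+\pi(y)$. Hence the roots of unity $\zeta^{x+y}$ and
$\zeta^{\pi(x)+\pi(y)}$ have the same order. They are therefore conjugate, and
\begin{equation}\label{eq:gram}
\Tr_{\Q(\zeta)/\Q}\bigl(\zeta^{\pi(x)}\zeta^{\pi(y)}\bigr)
=\Tr_{\Q(\zeta)/\Q}\bigl(\zeta^x\zeta^y\bigr)\qquad(x,y\in\Z/N).
\end{equation}
Define $S\colon\Z[\zeta]\to\Z[\zeta]$ by
\[
S\Bigl(\sum_x c_x\zeta^x\Bigr)=\sum_x c_x\zeta^{\pi(x)}\qquad(c_x\in\Z).
\]
This is well defined. Indeed, if $\sum c_x\zeta^x=0$, then by \eqref{eq:gram}
the element $\sum c_x\zeta^{\pi(x)}$ is orthogonal to every power of $\zeta$, so
it is zero because the trace form is nondegenerate. The map $S$ preserves the
form by \eqref{eq:gram}, so it is injective. It is surjective because it permutes
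the powers of $\zeta$. Equation \eqref{eq:equi} gives
$S\sigma_g=\sigma_{\alpha(g)}S$.

\emph{Restriction.} By the last identity, $z\in\Z[\zeta]$ is fixed by $H$ if and
only if $Sz$ is fixed by $\alpha(H)$. That is, $S(\cO_K)=\cO_L$. Finally,
$\Tr_{\Q(\zeta)/\Q}$ equals $|H|\Tr_{K/\Q}$ on $K$ and $|H|\Tr_{L/\Q}$ on $L$.
Dividing by $|H|$ shows that $S$ is an isometry from $T_K$ to $T_L$.
\end{proof}

\begin{example}
Take $N=63$, $\zeta=\zeta_9\zeta_7$, $u_3=5$ and $u_7=1$. Then
$S(\zeta_9^x\zeta_7^y)=\zeta_9^{\tau(x)}\zeta_7^y$, where $\tau$ is the
permutation $(2\;5)(4\;7)$ of $\Z/9$. If $\lambda$ and $\mu$ are cubic characters
modulo $9$ and $7$, then $(\lambda\mu)\circ\alpha=\lambda^{-1}\mu$. So $S$
interchanges the rings of integers of the two cyclic cubic fields of conductor
$63$, both of which are wildly ramified at $3$.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

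From now on assume $4\mid N$. Put
\[
C_p=\Gamma_p\quad(p\text{ odd}),\qquad
C_2=\{g\in\Gamma_2: g\equiv1\bmod 4\}.
\]
Each $C_p$ is cyclic. Their product is the subgroup of all $g\in\Gamma$ with
$g\equiv1\bmod4$, so the $C_p$ and the element $-1\in\Gamma$ generate $\Gamma$.

\begin{lemma}\label{lem:match}
Let $\chi$ and $\psi$ be homomorphisms from $\Gamma$ to the same group. If
$\chi(-1)=\psi(-1)$ and $\chi(C_p)=\psi(C_p)$ for every $p$, then
$\chi=\psi\circ\alpha$ for some twist $\alpha$.
\end{lemma}

\begin{proof}
Let $\gamma$ generate $C_p$. Then $\chi(\gamma)$ and $\psi(\gamma)$ generate the
same group, of order $c$ say, so $\chi(\gamma)=\psi(\gamma)^{u_p}$ for some $u_p$
prime to $c$. By the Chinese remainder theorem we may change $u_p$ modulo $c$ so
that it is positive and prime to $p(p-1)$. For the resulting twist $\alpha$, the
maps $\chi$ and $\psi\circ\alpha$ agree on every $C_p$ and at $-1$, hence on
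$\Gamma$.
\end{proof}

\begin{lemma}\label{lem:disc}
Let $\chi,\psi\colon\Gamma\to\C^\times$ be characters of the same order $n$, and
let $K$ and $L$ be the fixed fields of their kernels. If $|\Disc K|=|\Disc L|$,
then $\chi(C_p)=\psi(C_p)$ for every $p$.
\end{lemma}

\begin{proof}
Fix $p$. For $0\le k\le a_p$ let $U_k=\{g\in\Gamma_p:g\equiv1\bmod p^k\}$. The
exponent of $p$ in the conductor of a character is the number of indices $k$ for
which the character is nontrivial on $U_k$. Exactly $n/|\chi(U_k)|$ of the $n$
powers of $\chi$ are trivial on $U_k$. So the conductor--discriminant formula
gives
\[
\frac{v_p(\Disc K)}{n}=\sum_{k=0}^{a_p}\Bigl(1-\frac1{|\chi(U_k)|}\Bigr).
\]

Put $r=1$ if $p$ is odd and $r=2$ if $p=2$. In both cases $U_k=\Gamma_p$ for
$k<r$, the group $U_r$ is a cyclic $p$-group of index at most $p$ in $\Gamma_p$,
and $U_{k+1}=U_k^{\,p}$ for $r\le k<a_p$. Set $e=|\chi(\Gamma_p)|$ and
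$m=|\chi(U_r)|$. Then $m$ is a power of $p$, and for $k\ge r$ the orders
$|\chi(U_k)|$ are $m,m/p,\dots$ until they reach $1$. Hence
\begin{equation}\label{eq:disc}
\frac{v_p(\Disc K)}{n}=r\Bigl(1-\frac1e\Bigr)+\sum_{t\mid m}\Bigl(1-\frac1t\Bigr),
\qquad m\le e\le pm .
\end{equation}

Let $e'$ and $m'$ be the corresponding numbers for $\psi$. If $m<m'$, then
\[
e\le pm\le m'\le e'.
\]
So, on passing from $\chi$ to $\psi$, the first term on the right of
\eqref{eq:disc} does not decrease and the sum strictly increases. This
contradicts $|\Disc K|=|\Disc L|$. By symmetry $m=m'$, and then \eqref{eq:disc}
gives $e=e'$.

Since $C_p$ is either $\Gamma_p$ or $U_r$, the groups $\chi(C_p)$ and
$\psi(C_p)$ have the same order. They are finite subgroups of $\C^\times$, so
they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is classical \cite{Taussky}. The lattice $T_K$ has rank $[K:\Q]$ and
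determinant $\Disc K$. On $K\otimes\R\cong\R^{r_1}\times\C^{r_2}$, its quadratic
form is $x^2$ on each real factor and $2x^2-2y^2$ on each complex factor. So its
negative index is $r_2$, and $T_K$ also determines the signature of $K$.

Conversely, suppose that $K$ and $L$ have the same degree $n$, signature and
discriminant. Choose $N$ divisible by $4$ with $K,L\subseteq\Q(\zeta)$. Since $K$
and $L$ are cyclic, they are the fixed fields of $\ker\chi$ and $\ker\psi$ for
characters $\chi,\psi$ of $\Gamma$ of order $n$.

Complex conjugation is $\sigma_{-1}$, so $\chi(-1)$ is $1$ if $K$ is totally real
and $-1$ otherwise. The same holds for $\psi$ and $L$, so $\chi(-1)=\psi(-1)$.
Lemma~\ref{lem:disc} gives $\chi(C_p)=\psi(C_p)$ for all $p$. By
Lemma~\ref{lem:match}, $\chi=\psi\circ\alpha$ for a twist $\alpha$. Thus
$\alpha(\ker\chi)=\ker\psi$, and Lemma~\ref{lem:perm} gives $T_K\cong T_L$.
\end{proof}

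\section{Supplement: abelian fields}\label{sec:abelian}

The implication (a)$\Rightarrow$(b) below is Zhang's comparison theorem
\cite[Theorem 7.1]{Zhang}.

\begin{theorem}
Let $E$ and $F$ be abelian number fields, and let
$J\colon\Gal(E/\Q)\to\Gal(F/\Q)$ be an isomorphism. The following are equivalent.
\begin{enumerate}
\item[(a)] For every character $\theta$ of $\Gal(F/\Q)$, the Dirichlet characters
attached to $\theta$ and $\theta\circ J$ have the same conductor and the same
value at $-1$.
\item[(b)] There is an isometry $S\colon T_E\cong T_F$ with
$S\circ s=J(s)\circ S$ for all $s\in\Gal(E/\Q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). Choose $N$ divisible by $4$ with $E,F\subseteq\Q(\zeta)$, and define
$\chi,\psi\colon\Gamma\to\Gal(F/\Q)$ by $\chi(g)=J(\sigma_g|_E)$ and
$\psi(g)=\sigma_g|_F$. Each $C_p$ is one of the groups $U_k$, so the conductor of
a character of $\Gamma$ decides whether it is trivial on $C_p$. By (a), the
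subgroups $\chi(C_p)$ and $\psi(C_p)$ are therefore killed by the same characters
$\theta$, and so they are equal. Also $\theta(\chi(-1))=\theta(\psi(-1))$ for all
$\theta$, so $\chi(-1)=\psi(-1)$.

Lemma~\ref{lem:match} gives a twist $\alpha$ with $\chi=\psi\circ\alpha$, and
Lemma~\ref{lem:perm} with $H=\ker\chi$ gives an isometry $S\colon T_E\cong T_F$.
It satisfies (b), because $S\sigma_g=\sigma_{\alpha(g)}S$ and
$\sigma_{\alpha(g)}|_F=\psi(\alpha(g))=J(\sigma_g|_E)$.

Assume (b), and let $\theta$ have order $d$. As in the last step of
Lemma~\ref{lem:perm}, $S$ restricts to an isometry between the trace lattices of
the fixed fields of $\ker(\theta\circ J)$ and $\ker\theta$. These two fields thus
have the same signature, so the two characters agree at $-1$. They also have the
same discriminant. Writing $f$ for the conductor, we get
\[
\prod_{j=0}^{d-1}f(\theta^j\circ J)=\prod_{j=0}^{d-1}f(\theta^j).
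\]
By induction on $d$, the factors with $\gcd(j,d)>1$ cancel. The conductor of a
character depends only on its kernel, so what remains is
$f(\theta\circ J)^{\varphi(d)}=f(\theta)^{\varphi(d)}$. This proves (a).
\end{proof}

\end{document}
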